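# The Hardness of Causal Discovery under Faithfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose we want to learn the causal graph of a linear Gaussian structural equation model in which no variable is hidden and the distribution is faithful to the graph. The classical hardness results for structure learning do not cover this standard setting. Here, we show that the problem is NP-hard under randomised reductions, even if the covariance matrix is known exactly, well conditioned and strongly faithful. The proof uses a vanishing partial correlation to check solutions of a combinatorial problem. It is also hard to recover the skeleton appreciably better than by guessing, to tell a zero total effect from a large one, and to learn from data after the parameters have been randomly perturbed. Under the exponential time hypothesis, the optimal dependence on the degree $d$ is $2^{\Theta(d)}$.

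## 1 Introduction

Suppose we observe data from a linear Gaussian structural equation model and wish to recover its directed acyclic graph (DAG). If all variables are observed and the distribution is faithful to the DAG, the Markov equivalence class is identified. The PC algorithm (Spirtes et al., 2000) and greedy equivalence search (Chickering, 2002) estimate it consistently. Under strong faithfulness (Zhang and Spirtes, 2003), the former also does so in high dimensions (Kalisch and Bühlmann, 2007). Both can take exponential time, which raises the question whether any efficient algorithm has the same guarantees.

Structure learning is often called NP-hard, but the underlying theorems concern other settings. Chickering (1996) treats score optimisation for arbitrary data. Chickering et al. (2004) treat the large-sample limit, but they generate their distributions with hidden variables and do not require faithfulness to a DAG on the observed ones. Wienöbst et al. (2025) have stressed that these results do not apply under the usual assumptions of causal discovery.

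On the positive side, polynomial time suffices for bounded degree (Spirtes et al., 2000; Claassen et al., 2013) or equal error variances (Chen et al., 2019). For $p$ nodes and in-degree $d$, Mokhtarian et al. (2021) need only $2^dp^{O(1)}$ conditional independence tests. Exponentially many tests can be necessary, because the separating set for a missing edge in a dense graph is hard to locate (Mokhtarian et al., 2021; Zhang et al., 2024). These lower bounds apply only to algorithms that see nothing but test outcomes. They say nothing about methods that use the likelihood or the entries of the covariance matrix. To our knowledge, hardness for general algorithms has remained open.

In this paper, we settle this question. We construct a covariance matrix for which a partial correlation vanishes exactly when the conditioning set encodes a solution of an NP-hard problem. This condition resembles the test of Su and Henckel (2022), who validate a candidate graph by checking that its valid adjustment sets all yield the same regression coefficient. Random parameters then make the solution unique. With a unique solution, the matrix is strongly faithful to the corresponding graph, although we built it without knowing that graph.

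The passage to unique solutions goes back to Valiant and Vazirani (1986), and we use the isolation lemma of Mulmuley et al. (1987). Related hardness results concern singular principal submatrices (Chandrasekaran et al., 1982), parameter identification for a given mixed graph and covariance matrix (Dörfler et al., 2024) and regressions that are invariant across environments (Gu et al., 2025). The last is closest in spirit, but it does not concern a single faithful distribution.

We first give the construction and use it to show that exact and approximate learning are hard. We then determine the dependence of the running time on the degree. Finally, we treat total effects and randomly perturbed parameters. The proofs are collected in the supplementary materials below.

## 2 Preliminaries

We identify nodes with random variables. Section A recalls the graphical terminology.

*Linear structural equation models.* A model compatible with a DAG $\mathcal G$ has the form
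$$V_i\leftarrow\sum_{V_j\in\mathrm{pa}(V_i,\mathcal G)}\alpha_{ij}V_j+\epsilon_i,$$
with independent centred Gaussian errors of positive variance. Its covariance matrix is denoted $\Sigma$.

*Notation for regression coefficients.* For nodes $a,b$ outside a set $K$, let $\Sigma_{ab.K}=\Sigma_{ab}-\Sigma_{aK}\Sigma_{KK}^{-1}\Sigma_{Kb}$. The regression coefficient and the partial correlation are
$$\beta_{ba.K}=\frac{\Sigma_{ab.K}}{\Sigma_{aa.K}},\qquad \rho_{ab.K}=\frac{\Sigma_{ab.K}}{\sqrt{\Sigma_{aa.K}\Sigma_{bb.K}}}.$$
We write $\mathbf 1$ for a vector of ones, $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean or spectral norm.

*Total effects and valid adjustment sets.* The total effect $\tau_{yx}$ is the slope of $x\mapsto \mathrm E(Y\mid do(X=x))$. A set $K$ is a valid adjustment set if $\beta_{yx.K}=\tau_{yx}$ in every compatible model. If $Y$ is a descendant of $X$, the parents of $X$ are valid (Pearl, 2009). Otherwise $\tau_{yx}=0$, and the valid sets are those that d-separate $X$ and $Y$.

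*Faithfulness.* We call $\Sigma$ faithful to $\mathcal G$ if $\rho_{ab.K}=0$ exactly when $K$ d-separates $a$ and $b$. Regressing each node on its predecessors then shows that $\Sigma$ comes from a model compatible with $\mathcal G$. We call $\Sigma$ *$\lambda$-strongly faithful* if, in addition, every non-zero partial correlation has absolute value at least $\lambda$. All DAGs to which $\Sigma$ is faithful have the same *pattern*, that is, the same skeleton and v-structures (Verma and Pearl, 1990).

*Model classes.* Let $\mathcal M(p,d,\lambda)$ consist of the $p\times p$ covariance matrices that have eigenvalues in $[1/3,2]$ and are $\lambda$-strongly faithful to a DAG in which each node has at most $d$ neighbours. We abbreviate $\lambda_d=10^{-9}d^{-6}$. Throughout, $\eta\in(0,1/2)$ is an arbitrary constant.

*Learning algorithms.* A randomised algorithm *learns* a class if, given any rational $\Sigma$ in the class, it returns the pattern with probability at least $2/3$. On other inputs we stop it when its time bound expires. Lower bounds in this model also apply to algorithms that read digits of independent observations. Such digits can be simulated from $\Sigma$ with polynomial overhead and negligible error, and repetition restores the success probability.

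*Complexity assumptions.* An independent set of an undirected graph is a vertex set containing no edge. Finding a largest one is NP-hard. A bounded-error polynomial-time algorithm for an NP-hard problem implies $\mathrm{NP}=\mathrm{RP}$ (Ko, 1982). The *randomised exponential time hypothesis* says that, for some $a>0$, no bounded-error algorithm solves 3-SAT with $n$ variables in time $2^{an}n^{O(1)}$. It implies the same, with another constant, for maximum independent set on $n$ vertices (Impagliazzo et al., 2001).

## 3 A Hardness Reduction Based on Covariate Adjustment

### 3.1 The Covariance Matrix and its Properties

An *instance* consists of a graph $H$ on $[n]$, $n\ge2$, a positive integer $M$, weights $w_i\in[1,2]$ and a target $t\in[0,2n]$. The weights and the target are multiples of $1/M$. A *solution* is an independent set $S$ with $w(S):=\sum_{i\in S}w_i=t$.

We represent the vertices by *covariates* $V_1,\dots,V_n$, which we identify with $[n]$. We also add $m\geq 2$ *probes* $W_1,\dots,W_m$ and write $q=n+m$.

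**Definition 1.** Choose a rational $\gamma\in(0,1/(100q)]$ and $h\in\{0,1/4\}$. We allow $h=1/4$ only if $\{1,2\}$ is an edge of $H$ and $w_1=w_2=1$. Let $A$ be the adjacency matrix of $H$, let $e_i$ be the $i$th unit vector, and put
$$\varepsilon=\frac{\gamma}{8nM},\qquad c=\frac1{\gamma^{-1}+t},$$
$$C^0=\mathrm{diag}(1/w_1,\dots,1/w_n)-h(e_1e_2^\top+e_2e_1^\top),\qquad C=C^0-\varepsilon A.$$
The covariance matrix of the instance is
$$\Sigma=B+\gamma\mathbf 1\mathbf 1^\top,\qquad B=\begin{pmatrix}C&0\\0&I_m-c\mathbf 1\mathbf 1^\top\end{pmatrix}.\tag{1}$$

This matrix is computable in polynomial time, and its eigenvalues lie in $[1/3,2]$ by Lemma 11. The choice $h=1/4$ is needed only in Section 3.4.

For each $S\subseteq[n]$ we define a candidate graph $\mathcal G(S)$. Order the nodes so that $S$ comes first, then the probes, and then the remaining covariates. Draw an edge from every node to every later node, except between two probes.

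The valid adjustment sets for two probes in $\mathcal G(S)$ are the sets $S\cup T$, where $T$ consists of other probes (see Section B.2). The following lemma computes their coefficients.

**Lemma 2.** *For $S\subseteq[n]$, let $f(S)=\mathbf 1^\top C_{SS}^{-1}\mathbf 1$, with $f(\emptyset)=0$, and*
$$\kappa(S)=\frac{t-f(S)}{(\gamma^{-1}+f(S))(\gamma^{-1}+t)}.$$

*(i) For distinct probes $a,b$ and a set $T$ of other probes,*
$$\beta_{ba.S\cup T}=\rho_{ab.S\cup T}=\frac{\kappa(S)}{1+(|T|+1)\kappa(S)}.\tag{2}$$

*(ii) If $S$ is a solution, then $f(S)=t$. Otherwise $|f(S)-t|\ge\varepsilon$.*

For $m\ge3$, the coefficients in (2) agree across all $T$ if and only if $\kappa(S)=0$. The over-identifying constraint of Su and Henckel (2022) therefore holds for $\mathcal G(S)$ exactly when $S$ is a solution. We now show that $\Sigma$ has no conditional independences other than those arising in this way.

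**Theorem 3.** *Let $\lambda_*=\gamma^3/(64nM)$. If the instance has exactly one solution $S$, then $\Sigma$ is $\lambda_*$-strongly faithful to $\mathcal G(S)$. If it has no solution, then $\Sigma$ is $\lambda_*$-strongly faithful to every complete DAG.*

The term $\gamma\mathbf 1\mathbf 1^\top$ in (1) resembles a hidden confounder, but it is only a device for writing down the matrix. In both cases of Theorem 3, the distribution is exactly that of a model without hidden variables.

**Example 4.** Let $H$ consist of two non-adjacent vertices with weights $1$ and $2$, and let $t=m=2$ and $h=0$. For simpler numbers we take $\gamma=1$, outside the range of Definition 1. In the order $V_1,V_2,W_1,W_2$,
$$\Sigma=\begin{pmatrix}2&1&1&1\\1&3/2&1&1\\1&1&5/3&2/3\\1&1&2/3&5/3\end{pmatrix}.$$
Regress $W_2$ on $W_1$. Adjusting for $\emptyset$, $\{V_1\}$, $\{V_2\}$ and $\{V_1,V_2\}$ gives the coefficients $2/5$, $1/7$, $0$ and $-1/11$. All partial correlations of other pairs are positive. Hence $\Sigma$ is faithful to $\mathcal G(\{2\})$, in which $V_2$ is a common cause of the probes and $V_1$ is a common effect. The v-structure $W_1\to V_1\leftarrow W_2$ reveals which vertex lies outside the solution.

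### 3.2 The Reduction

Theorem 3 says nothing about instances with several solutions. We avoid them by drawing the weights at random, so that the heaviest independent set is unique with probability at least $1/2$. Its weight is unknown, but there are only polynomially many values to try.

> **Algorithm 1: Maximum independent set by causal discovery**
>
> **Input:** A graph $H$ on $[n]$, a learning algorithm, and a size $p\ge q=n+2$.
>
> 1. Draw $r_1,\dots,r_n$ independently and uniformly from $[2n]$. Set $M=4n^2$ and $w_i=1+r_i/M$.
> 2. For every multiple $t$ of $1/M$ in $[0,2n]$:
>    - Build $\Sigma$ with $m=2$, $h=0$ and $\gamma=1/(100q)$.
>    - Run the learning algorithm on $\mathrm{diag}(\Sigma,I_{p-q})$.
>    - Let $S_t$ contain those $i$ for which $W_1\to V_i\leftarrow W_2$ is not a reported v-structure.
> 3. Return the largest $S_t$ that is independent in $H$, or $\emptyset$ if there is none.

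**Theorem 5.** *If a randomised polynomial-time algorithm learns the classes $\mathcal M(p,p^\eta,p^{-\eta})$, then $\mathrm{NP}=\mathrm{RP}$. Conversely, if $\mathrm{NP}=\mathrm{RP}$, then a randomised polynomial-time algorithm learns the class of all covariance matrices that are faithful to some DAG.*

The obstacle is purely computational, since $O(p^{1+2\eta})$ observations suffice for these classes by Proposition 7 below.

In Algorithm 1, the difficulty comes from a single missing edge. With more probes it extends to almost the entire skeleton.

**Theorem 6.** *Unless $\mathrm{NP}=\mathrm{RP}$, no randomised polynomial-time algorithm solves either of the following tasks with probability at least $2/3$ for all rational $\Sigma\in\mathcal M(p,p,\lambda_p)$.*

*(i) Decide whether the DAG is complete or has at most $p^{1+\eta}$ edges, given that one of these holds.*

*(ii) Return a skeleton that is wrong on at most $(1/2-\eta)\binom p2$ pairs.*

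The constant $1/2$ is optimal, as it is attained asymptotically by tossing a coin for each pair.

### 3.3 The Role of the Degree

For comparison, we first record an upper bound. Part (i) is a variant of the result of Mokhtarian et al. (2021), and the other parts are routine.

**Proposition 7.** *(i) If a rational $\Sigma$ is faithful to a DAG with in-degree at most $d$, its pattern can be computed in time $2^d$ times a polynomial in the input length.*

*(ii) For $\Sigma\in\mathcal M(p,d,\lambda)$, the pattern can be recovered with probability at least $2/3$ from $O(p/\lambda^2)$ observations, in time $2^{d'}(p/\lambda)^{O(1)}$, where $d'\le d$ is the largest in-degree.*

*(iii) In this class, $d'\le\lambda^{-2}\log 6$.*

The exponential dependence on the degree is unavoidable for every algorithm.

**Theorem 8.** *Assume the randomised exponential time hypothesis.*

*(i) For some $a>0$, no algorithm learns the classes $\mathcal M(p,d,\lambda_d)$ in time $2^{ad}$ times a polynomial in the input length.*

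*(ii) If the integer $d(p)$ is computable in time $p^{O(1)}$ and $d(p)/\log p\to\infty$, then no polynomial-time algorithm learns the classes $\mathcal M(p,d(p),\lambda_{d(p)})$.*

Under this hypothesis, logarithmic degree is therefore the threshold for polynomial-time learning. The threshold for $1/\lambda$ is polylogarithmic. By Proposition 7, polynomial time suffices when $\lambda=(\log p)^{-1/2}$. By Theorem 8 with $d(p)$ of order $(\log p)^{1.1}$, it does not suffice when $\lambda=(\log p)^{-7}$.

### 3.4 The Total Effect

Often only one total effect is of interest, and one might hope to estimate it without learning the graph. This is also hard, even if the equivalence class determines the causal direction.

**Theorem 9.** *Consider a rational $\Sigma\in\mathcal M(p,p^\eta,p^{-\eta})$ and nodes $X,Y$ for which one of the following holds.*

*(a) Every DAG to which $\Sigma$ is faithful has $Y\to X$, and hence $\tau_{yx}=0$.*

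*(b) Every such DAG has $X\to Y$ and $\tau_{yx}\le-1/5$.*

*Unless $\mathrm{NP}=\mathrm{RP}$, no randomised polynomial-time algorithm distinguishes these cases with probability at least $2/3$. In particular, none estimates $\tau_{yx}$ with error below $1/10$ with that probability.*

### 3.5 Random Parameters

The matrices in (1) are highly structured. One might suspect that the hardness disappears when the edge coefficients and error variances are drawn from a continuous distribution. For learning from data, it does not.

A *box* of radius $\delta$ for a DAG $\mathcal G$ is a set $\{\theta:\|\theta-\theta_0\|_\infty\le\delta\}$ of vectors of edge coefficients and error variances. We call it *regular* if $\delta\ge p^{-\eta}$ and each of its covariance matrices is faithful to $\mathcal G$ and lies in $\mathcal M(p,p^\eta,p^{-\eta})$.

**Theorem 10.** *Suppose a randomised algorithm with access to independent observations runs in time $p^{O(1)}$. Suppose that, for every regular box, it returns the pattern with probability at least $2/3$ when the model is drawn uniformly from the box. Then $\mathrm{NP}=\mathrm{RP}$.*

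The radius does not depend on the algorithm, which may use enough observations to resolve the perturbation accurately.

## 4 Conclusion and discussion

We have shown that faithful linear Gaussian models without hidden variables can be learned from their covariance matrices in randomised polynomial time if and only if $\mathrm{NP}=\mathrm{RP}$. The lower bounds apply equally to constraint-based, score-based, permutation-based and continuous optimisation methods. They also apply to every model class containing ours.

Our results do not say that typical applications are hard. The graphs we construct contain a dense part and many weak dependences, and Proposition 7 shows that large in-degrees and weak dependences are necessary for hardness in well-conditioned models. We leave open whether the reductions can be made deterministic, whether the base $2$ in Proposition 7 is optimal, and the exact dependence of the running time on $\lambda$.

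## References

- Chandrasekaran, R., Kabadi, S. N. and Murty, K. G. (1982). Some NP-complete problems in linear programming. *Operations Research Letters* 1.
- Chen, W., Drton, M. and Wang, Y. S. (2019). On causal discovery with an equal-variance assumption. *Biometrika* 106.
- Chickering, D. M. (1996). Learning Bayesian networks is NP-complete. In *Learning from Data*. Springer.
- Chickering, D. M. (2002). Optimal structure identification with greedy search. *JMLR* 3.
- Chickering, D. M., Heckerman, D. and Meek, C. (2004). Large-sample learning of Bayesian networks is NP-hard. *JMLR* 5.
- Claassen, T., Mooij, J. M. and Heskes, T. (2013). Learning sparse causal models is not NP-hard. *UAI*.
- Dörfler, J., van der Zander, B., Bläser, M. and Liśkiewicz, M. (2024). On the complexity of identification in linear structural causal models. *NeurIPS*.
- Gu, Y., Fang, C., Xu, Y., Guo, Z. and Fan, J. (2025). Fundamental computational limits in pursuing invariant causal prediction and invariance-guided regularization. Preprint.
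- Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have strongly exponential complexity? *JCSS* 63.
- Kalisch, M. and Bühlmann, P. (2007). Estimating high-dimensional directed acyclic graphs with the PC-algorithm. *JMLR* 8.
- Ko, K.-I. (1982). Some observations on the probabilistic algorithms and NP-hard problems. *Information Processing Letters* 14.
- Mokhtarian, E., Akbari, S., Ghassami, A. and Kiyavash, N. (2021). A recursive Markov boundary-based approach to causal structure learning. *KDD Workshop on Causal Discovery*.
- Mulmuley, K., Vazirani, U. V. and Vazirani, V. V. (1987). Matching is as easy as matrix inversion. *Combinatorica* 7.
- Pearl, J. (2009). *Causality*, 2nd edition. Cambridge University Press.
- Spirtes, P., Glymour, C. and Scheines, R. (2000). *Causation, Prediction, and Search*, 2nd edition. MIT Press.
- Su, Z. and Henckel, L. (2022). A robustness test for estimating total effects with covariate adjustment. *UAI*.
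- Valiant, L. G. and Vazirani, V. V. (1986). NP is as easy as detecting unique solutions. *Theoretical Computer Science* 47.
- Verma, T. and Pearl, J. (1990). Equivalence and synthesis of causal models. *UAI*.
- Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
- Wienöbst, M., Henckel, L. and Weichwald, S. (2025). Embracing discrete search: a reasonable approach to causal structure learning. Preprint.
- Zhang, Jiaqi, Shiragur, K. and Uhler, C. (2024). Membership testing in Markov equivalence classes via independence queries. *AISTATS*.
- Zhang, Jiji and Spirtes, P. (2003). Strong faithfulness and uniform consistency in causal inference. *UAI*.

# Supplementary Materials

## A Graphical preliminaries

**Patterns.** The skeleton of a DAG is its underlying undirected graph. A v-structure is a triple $a\to v\leftarrow b$ with $a$ and $b$ non-adjacent. Two DAGs have the same d-separations if and only if they have the same pattern (Verma and Pearl, 1990).

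**d-separation.** An interior node of a path is a collider if both of its edges on the path point into it. A set $K$ blocks the path if it contains an interior non-collider, or if some collider has no descendant in $K$. Every node counts as its own descendant. Two nodes outside $K$ are d-separated by $K$ if it blocks every path between them.

**Markov blankets.** The blanket $\mathrm{mb}(v)$ consists of the parents and children of $v$ and the other parents of its children. It d-separates $v$ from all remaining nodes. Under faithfulness, it consists of the nodes whose partial correlation with $v$, given all other nodes, is non-zero.

## B Proofs

### B.1 Proof of Lemma 2

We begin with a form of the omitted variable formula.

**Lemma 11.** *The eigenvalues of $B$ and $\Sigma$ lie in $[1/3,2]$. For nodes $a,b\notin K$, possibly equal,*
$$\Sigma_{ab.K}=B_{ab.K}+\frac{u_au_b}{\gamma^{-1}+\mathbf 1^\top B_{KK}^{-1}\mathbf 1},\qquad u_a=1-B_{aK}B_{KK}^{-1}\mathbf 1.\tag{3}$$
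*The denominator lies in $[1/\gamma,2/\gamma]$.*

*Proof.* The eigenvalues of $\mathrm{diag}(C^0,I_m)$ lie in $[1/2,5/4]$. The three perturbations $\varepsilon A$, $c\mathbf 1\mathbf 1^\top$ and $\gamma\mathbf 1\mathbf 1^\top$ each have norm at most $1/100$. This proves the first claim. It also gives $0\le\mathbf 1^\top B_{KK}^{-1}\mathbf 1\le3q\le1/\gamma$, which proves the last.

Write a vector with covariance $\Sigma$ as $Z=E+U\mathbf 1$, where $E\sim\mathrm N(0,B)$ and $U\sim\mathrm N(0,\gamma)$ are independent. Given $(U,Z_K)$, the covariance of $Z_a$ and $Z_b$ is $B_{ab.K}$, and the mean of $Z_a$ is $u_aU+B_{aK}B_{KK}^{-1}Z_K$. The conditional variance of $U$ given $Z_K$ is $(\gamma^{-1}+\mathbf 1^\top B_{KK}^{-1}\mathbf 1)^{-1}$. The law of total covariance gives (3). ∎

*Proof of Lemma 2.* (i) Apply (3) to the probes with $K=S$. As $B$ is block diagonal, $u_a=1$ for each probe. Their conditional covariance matrix is therefore
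$$I_m+\Big(\frac1{\gamma^{-1}+f(S)}-c\Big)\mathbf 1\mathbf 1^\top=I_m+\kappa(S)\mathbf 1\mathbf 1^\top.$$
Both terms in the parentheses lie in $(0,\gamma]$, so $|\kappa(S)|\le\gamma$. Conditioning further on $T$ gives $I+\kappa'\mathbf 1\mathbf 1^\top$, where $\kappa'=\kappa(S)/(1+|T|\kappa(S))$. The regression coefficient and the partial correlation both equal $\kappa'/(1+\kappa')$, which is (2).

(ii) Let $P=(C^0_{SS})^{-1}$. This matrix is diagonal with entries $w_i$, unless $h=1/4$ and $1,2\in S$. In that case it contains the block
$$\frac{16}{15}\begin{pmatrix}1&1/4\\1/4&1\end{pmatrix},$$
whose row sums are $4/3$. In all cases, $P$ is entrywise non-negative with row sums in $[1,2]$, and $f_0:=\mathbf 1^\top P\mathbf 1$ is a multiple of $1/(3M)$.

The row sums of $\varepsilon PA_{SS}$ are at most $2n\varepsilon\le1/2$. Hence
$$C_{SS}^{-1}=\sum_{j\ge0}(\varepsilon PA_{SS})^jP,\tag{4}$$
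and all terms are entrywise non-negative. It follows that
$$0\le f(S)-f_0\le2n\sum_{j\ge1}(2n\varepsilon)^j\le8n^2\varepsilon\le\frac1{100M}.$$

If $S$ is independent, then $A_{SS}=0$ and $P$ is diagonal, so $f(S)=f_0=w(S)$. This proves the claim for solutions.

Now suppose $S$ is not a solution. If $f_0\ne t$, then $|f(S)-t|\ge1/(3M)-1/(100M)\ge\varepsilon$. If $f_0=t$, then $S$ contains an edge. The term $j=1$ in (4) then gives
$$f(S)-t\ge\varepsilon(P\mathbf 1)^\top A_{SS}(P\mathbf 1)\ge2\varepsilon.\qquad∎$$

### B.2 Proof of Theorem 3

*Proof.* Take distinct nodes $a,b$ outside $K=R\cup T$, where $R$ consists of covariates and $T$ of probes. All conditional variances are at most $2$, so $|\rho_{ab.K}|\ge|\Sigma_{ab.K}|/2$. We distinguish three cases.

*Two probes.* If $R$ is a solution, Lemma 2 gives $\rho_{ab.K}=0$. Otherwise $|\kappa(R)|\ge\gamma^2\varepsilon/4$, since both factors in its denominator are at most $2/\gamma$. The denominator in (2) lies in $[0.99,1.01]$. Thus $|\rho_{ab.K}|\ge\gamma^2\varepsilon/8=\lambda_*$.

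*The pair $V_1,V_2$ when $h=1/4$.* The entries of $\Sigma_{1K}$ and $\Sigma_{K2}$ lie in $[0,\gamma]$, and $\|\Sigma_{KK}^{-1}\|\le3$. As $\gamma\le1/400$,
$$\Sigma_{12.K}\le-\tfrac14+\gamma+3q\gamma^2\le-0.24.\tag{5}$$

*Any other pair.* The off-diagonal entries of $B$ are non-positive. The matrix $B_{KK}^{-1}$ is entrywise non-negative, by (4) and the Neumann series for $(I-c\mathbf 1\mathbf 1^\top)^{-1}$. Hence $u_a,u_b\ge1$, and the second term in (3) is at least $\gamma/2$.

If one node is a probe and the other a covariate, then $B_{ab.K}=0$. If both are covariates, we may assume that $h=0$ or $b\notin\{1,2\}$. Then
$$|C_{ab}|\le\varepsilon,\qquad\|C_{Rb}\|\le\varepsilon\sqrt n,\qquad\|C_{aR}\|\le\tfrac14+\varepsilon\sqrt n\le\tfrac13.$$
Since $\|C_{RR}^{-1}\|\le3$, we obtain $|B_{ab.K}|\le\varepsilon+\varepsilon\sqrt n\le2n\varepsilon\le\gamma/4$. In both situations $\Sigma_{ab.K}\ge\gamma/4$, and so $\rho_{ab.K}\ge\lambda_*$.

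We have shown that $\rho_{ab.K}=0$ if $a,b$ are probes and $R$ is a solution, and that $|\rho_{ab.K}|\ge\lambda_*$ otherwise. This proves the theorem for instances without a solution.

It remains to show that $K$ d-separates $a,b$ in $\mathcal G(S)$ exactly when both are probes and $R=S$. All other pairs are adjacent, so let $a,b$ be probes. Blocking the paths $a\leftarrow v\to b$ for $v\in S$ requires $S\subseteq R$. Blocking the paths $a\to v\leftarrow b$ for $v\in[n]\setminus S$ requires $R\subseteq S$.

Conversely, let $R=S$ and consider a path from $a$ to $b$. If it meets $[n]\setminus S$, its latest node in the ordering is a collider in that set. All descendants of this collider lie in $[n]\setminus S$, so the path is blocked. Otherwise, the node following $a$ is a parent of $a$ in $S$. It is a non-collider in $K$, and the path is again blocked. ∎

### B.3 Proofs of Theorems 5 and 6

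**Lemma 12** (Isolation; Mulmuley et al., 1987). *Let $\mathcal F$ be a non-empty family of subsets of $[n]$, and let $r_1,\dots,r_n$ be independent and uniform on $[2n]$. With probability at least $1/2$, a unique $S\in\mathcal F$ maximises $\sum_{i\in S}r_i$.*

The lemma is usually stated for minima. This form follows by taking complements.

For $M>2n^2$ and $w_i=1+r_i/M$, we have
$$|S|\le w(S)<|S|+1.\tag{6}$$
Every heaviest independent set therefore has maximum cardinality. Applying Lemma 12 to the maximum independent sets shows that, with probability at least $1/2$, there is a unique heaviest independent set $S^*$. In that event we call the weights *isolating*, and the instance with target $w(S^*)$ has $S^*$ as its only solution.

We use two further facts. If $\gamma=1/(100q)$ and $M\le4n^2$, then $\lambda_*\ge\lambda_q$. Also, appending independent standard Gaussian variables adds isolated nodes to the DAG and preserves strong faithfulness and the eigenvalue bounds.

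*Proof of Theorem 5.* Choose $p\ge q$, polynomial in $q$, with $p^\eta\ge1/\lambda_q\ge q$, and run Algorithm 1. Suppose the weights are isolating. For $t=w(S^*)$, Theorem 3 shows that the input to the learning algorithm lies in
$$\mathcal M(p,q,\lambda_q)\subseteq\mathcal M(p,p^\eta,p^{-\eta}).$$
Its pattern contains $W_1\to V_i\leftarrow W_2$ exactly when $i\notin S^*$.

Algorithm 1 therefore always returns an independent set, and returns a largest one with probability at least $1/3$. It runs in polynomial time, so repetition gives $\mathrm{NP}=\mathrm{RP}$.

For the converse, two nodes $a,b$ are non-adjacent exactly when $\Sigma_{ab.K}=0$ for some $K$. A common neighbour $v$ of non-adjacent $a,b$ forms a v-structure exactly when some such $K$ omits $v$ (Verma and Pearl, 1990). These are $O(p^3)$ questions in NP. If $\mathrm{NP}=\mathrm{RP}$, we can answer all of them correctly with probability at least $2/3$ in polynomial time. ∎

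*Proof of Theorem 6.* (i) We decide whether $H$ has an independent set of size at least $k$. Choose $p\ge n+2$, polynomial in $n$, with $p^\eta\ge n$. Draw weights as in Algorithm 1, and set $m=p-n$, $h=0$ and $\gamma=1/(100p)$. Every edge of $\mathcal G(S)$ meets a covariate, so this graph has at most $np\le p^{1+\eta}$ edges.

Run the supposed algorithm for all targets $t\in[k,2n]$ that are multiples of $1/M$. Use majority votes to make the total error probability on promised inputs at most $1/100$. Do this for two independent draws of the weights, and accept if any matrix is declared sparse.

If there is no independent set of size $k$, then by (6) no instance has a solution. All the DAGs are complete, and we reject with probability at least $0.98$. Otherwise, with probability at least $3/4$ some draw is isolating. Its target $w(S^*)\ge k$ gives a sparse DAG, so we accept with probability at least $0.73$. Hence $\mathrm{NP}=\mathrm{RP}$.

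(ii) For large $p$, such an estimate has more than $\frac12\binom p2$ edges in the complete case and fewer in the sparse case. It therefore solves (i). ∎

### B.4 Proof of Proposition 7

**Lemma 13.** *If $(1-\zeta)\Sigma\preceq\Sigma'\preceq(1+\zeta)\Sigma$ with $\zeta\le1/2$, then corresponding partial correlations of $\Sigma$ and $\Sigma'$ differ by at most $4\zeta$.*

*Proof.* The quadratic form of a conditional covariance matrix is obtained by minimising the joint quadratic form over the conditioning coordinates. The $2\times2$ conditional covariance matrices therefore satisfy the same two inequalities. Rescale both so that the one for $\Sigma$ has unit diagonal. Their entries then differ by at most $\zeta$, so their correlations differ by at most $2\zeta/(1-\zeta)\le4\zeta$. ∎

*Proof of Proposition 7.* (i) Compute all blankets. Call $v$ *removable* if both of the following hold.

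1. We have $\rho_{vu.K}\ne0$ for all $u\in\mathrm{mb}(v)$ and $K\subseteq\mathrm{mb}(v)\setminus\{u\}$.
2. We have $\rho_{ab.K\cup\{v\}}\ne0$ for all distinct $a,b\in\mathrm{mb}(v)$ and $K\subseteq\mathrm{mb}(v)\setminus\{a,b\}$.

A node without children is removable and has at most $d$ nodes in its blanket. Checking nodes in order of blanket size therefore finds a removable $v$ with $2^dp^{O(1)}$ tests. Fix a topological order of the true DAG $\mathcal G$.

Suppose some $u\in\mathrm{mb}(v)$ is not adjacent to $v$. Restrict the model to the initial segment ending with the later of $u$ and $v$. They have no common child there, so the blanket $K$ of $v$ in this segment is contained in $\mathrm{mb}(v)\setminus\{u\}$. Then $\rho_{vu.K}=0$, contradicting the first condition. Thus $\mathrm{mb}(v)$ is the set of neighbours of $v$, and $v$ is not an endpoint of any v-structure.

Suppose two non-adjacent neighbours $a,b$ of $v$ are not both its parents. The later one, say $b$, is then a child of $v$. Its parent set contains $v$, lies in $\mathrm{mb}(v)\cup\{v\}$ and d-separates $a$ from $b$. This contradicts the second condition.

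Directing all edges at $v$ into $v$ therefore gives a DAG with the same pattern. In that DAG $v$ has no children, so the distribution of the other nodes is faithful to $\mathcal G-v$. We recurse on these nodes and then add $v$ with parent set $\mathrm{mb}(v)$.

(ii) With $O(p/\lambda^2)$ observations, the sample covariance matrix satisfies the hypothesis of Lemma 13 with $\zeta=\lambda/20$, with probability at least $2/3$ (Vershynin, 2018, Theorem 4.6.1). After rounding the observations to $O(\log(p/\lambda))$ binary places, it satisfies it with $\zeta=\lambda/10$. Thresholding absolute partial correlations at $\lambda/2$ then answers every test in (i) correctly.

(iii) Condition a node $v$ on its $k$ parents one at a time. Each step multiplies its variance by at most $1-\lambda^2$. Hence
$$1/6\le\Sigma_{vv.\mathrm{pa}(v)}/\Sigma_{vv}\le\exp(-k\lambda^2).\qquad∎$$

### B.5 Proof of Theorem 8

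*Proof.* (i) Run Algorithm 1 with $p=d=q=n+2$. The input for isolating weights and the target $w(S^*)$ lies in $\mathcal M(q,q,\lambda_q)$. We therefore find a maximum independent set with probability at least $1/3$ in time $2^{an}n^{O(1)}$. For small $a$, this contradicts the hypothesis.

(ii) Find the least $p\ge q$ with $d(p)\ge q$ by linear search. For every $a>0$, the number $\lceil2^{aq}\rceil$ satisfies both conditions once $q$ is large. Thus $p=2^{o(n)}$. Since $\mathcal M(p,q,\lambda_q)\subseteq\mathcal M(p,d(p),\lambda_{d(p)})$, Algorithm 1 succeeds with probability at least $1/3$ in time $2^{o(n)}$. This again contradicts the hypothesis. ∎

### B.6 Proof of Theorem 9

*Proof.* Take a graph $H$ and draw weights as in Algorithm 1. Suppose they are isolating, with heaviest independent set $S^*$.

For each vertex $i$, form a graph $H_i$ by adding two adjacent vertices $X,Y$ of weight $1$. Join $X$ to all neighbours of $i$ in $H$, and join $Y$ to $i$. Consider the target $w(S^*)+1$. An independent set contains at most one new vertex, so every solution consists of $S^*$ and one new vertex.

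If $i\in S^*$, only $X$ can be added. If $i\notin S^*$, then $S^*$ contains a neighbour of $i$ by maximality, and only $Y$ can be added. In both cases there is exactly one solution $S$.

Relabel so that $X=V_1$ and $Y=V_2$. Build $\Sigma$ for this instance with $h=1/4$, $m=2$ and $\gamma=1/(100q)$, and append isolated nodes as in the proof of Theorem 5. By Theorem 3, the resulting matrix lies in $\mathcal M(p,p^\eta,p^{-\eta})$.

Suppose $i\in S^*$, so that $X\in S$ and $Y\notin S$. Every DAG with the correct pattern contains $W_1\to Y\leftarrow W_2$. If it contained $Y\to X$, acyclicity would force $W_1\to X\leftarrow W_2$, which is not in the pattern. So it contains $X\to Y$. Let $K$ be the parent set of $X$ in that DAG. By (5),
$$\tau_{yx}=\frac{\Sigma_{12.K}}{\Sigma_{11.K}}\le-\frac{0.24}{1+\gamma}\le-\frac15.$$
This is case (b). If $i\notin S^*$, the same orientation argument gives $Y\to X$, which is case (a).

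An algorithm distinguishing the two cases, amplified by majority votes, therefore determines every element of $S^*$. We try all polynomially many values of $w(S^*)$ and keep the largest independent set obtained. This finds a maximum independent set with constant probability, so $\mathrm{NP}=\mathrm{RP}$. ∎

### B.7 Proof of Theorem 10

*Proof.* We must simulate random parameters for a DAG that we do not know. We do so by perturbing all but one of the covariances and guessing the last. Asymptotic notation refers to $n\to\infty$.

*The box.* Given $H$, let
$$m=2,\qquad h=0,\qquad\gamma=q^{-5},\qquad M=2nq^5,\qquad\delta=\lambda_*/q^2,$$
and let $w_i=1+r_i/M$ with $r_i$ as in Lemma 12. We try all targets, so it suffices to consider isolating weights and $t=w(S^*)$. Let $\Sigma_0$ be the resulting matrix, and let $\theta_0$ be its parameter vector in $\mathcal G(S^*)$.

Every entry of $\Sigma_0-I$ lies in $[0,\gamma]$. Regressing each node on its parents shows that the edge coefficients are at most $2\gamma$ in absolute value and the error variances are within $2\gamma$ of $1$. On the box of radius $\delta$ about $\theta_0$, the same holds with $3\gamma$.

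Let $\Lambda$ be the matrix of edge coefficients, $\Omega$ the diagonal matrix of error variances and $L=(I-\Lambda)^{-1}$. Then $\Sigma(\theta)=L\Omega L^\top$. On the box, both $\|L-I\|$ and $\|\Sigma(\theta)-I\|$ are $O(q\gamma)$. For a direction with $\|\dot\theta\|_\infty\le1$, we have $\|\dot\Lambda\|\le q$ and $\|\dot\Omega\|\le1$. The derivative in this direction satisfies, in spectral norm,
$$\dot\Sigma=L\dot\Lambda\Sigma+\Sigma\dot\Lambda^\top L^\top+L\dot\Omega L^\top=\dot\Lambda+\dot\Lambda^\top+\dot\Omega+O(q^2\gamma).\tag{7}$$

In particular, $\|\Sigma(\theta)-\Sigma_0\|=O(q\delta)=o(\lambda_*)$. The partial correlations corresponding to d-separations vanish throughout the box. By Theorem 3 and Lemma 13, all others have absolute value at least $\lambda_*/2$ for large $n$.

Choose $p\ge q$, polynomial in $q$, with $p^{-\eta}\le\delta$. Append $p-q$ isolated nodes with variances in $[1-\delta,1+\delta]$. The resulting box is regular.

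*Simulating all but one entry.* Let $\Phi(\theta)$ list the entries of the $q\times q$ matrix $\Sigma(\theta)$ on and above the diagonal, except for the entry of the two probes. These $\ell\le q^2$ entries correspond to the nodes and edges of $\mathcal G(S^*)$, and hence to the coordinates of $\theta$. By (7), the map $\Phi-\mathrm{id}$ is $\xi$-Lipschitz on the box in the maximum norm, where $\xi=O(q^{-3})$.

It follows that $\Phi$ is injective and $|\det D\Phi|\le(1+\xi)^\ell$. Its image contains the cube of radius $(1-\xi)\delta$ about $\Phi(\theta_0)$. Indeed, for $y$ in that cube, $\theta\mapsto\theta+y-\Phi(\theta)$ is a contraction of the box into itself, and its fixed point satisfies $\Phi(\theta)=y$.

Let $\theta$ be uniform on the box, and let $F$ be uniform on the cube of radius $\delta$ about $\Phi(\theta_0)$. On the smaller cube, the densities of $\Phi(\theta)$ and $F$ are both at least $(2\delta)^{-\ell}(1+\xi)^{-\ell}$. We can therefore couple them so that
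$$\Pr\{F=\Phi(\theta)\}\ge\Big(\frac{1-\xi}{1+\xi}\Big)^\ell=1-O(1/q).\tag{8}$$
The vector $\Phi(\theta_0)$ consists of entries of the known matrix $\Sigma_0$. We can thus sample $F$, and the variances of the isolated nodes, without knowing $S^*$.

*Guessing the last entry.* Let $N=p^{O(1)}$ bound the running time of the algorithm, and hence the number of observations it reads. Put $\nu=1/(Np^2)$. Sample $F$ and the additional variances, rounded to multiples of $\nu$.

For each multiple $x$ of $\nu$ in $[-1,1]$, use $x$ as the covariance of the two probes. If the completed matrix has eigenvalues in $[1/3,2]$, simulate $N$ observations from it and run the algorithm with fresh randomness.

On the event in (8), one of these polynomially many matrices is entrywise within $\nu$ of the covariance matrix of the randomly drawn model. Its eigenvalues are $1+o(1)$, so it is not skipped. For centred Gaussians with eigenvalues in $[1/3,2]$, the Kullback–Leibler divergence is at most a constant times the squared Frobenius distance between the covariance matrices. For $N$ observations it is therefore $O(Np^2\nu^2)=o(1)$. By Pinsker's inequality, the two samples have total variation distance $o(1)$.

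Hence, with probability at least $2/3-o(1)$, some run returns the correct pattern. We extract a set from every run as in Algorithm 1 and keep the largest independent one. The weights are isolating with probability at least $1/2$, so this finds a maximum independent set with probability at least $1/3-o(1)$ in polynomial time. Therefore $\mathrm{NP}=\mathrm{RP}$. ∎
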